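\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Output spectra for products of random unitary channels]
{Output spectra for products of random unitary channels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
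Collins, Fukuda and Nechita determined the limiting spectrum of the output of an
entangled state through a product of conjugate random unitary channels, when the
number of unitary operators is either fixed or proportional to the dimension.
We give a short proof of their theorem in both regimes, with no Weingarten
calculus and no sums over permutations. The output is a sum of rank one
operators. A variance bound for their inner products and a resolvent identity
give the bulk of the spectrum, and the second moment then determines the largest
eigenvalue. The proof needs weaker assumptions on the input, and all limits hold
almost surely.
\end{abstract}

\maketitle

\section{Introduction}

A random unitary channel on $M_n(\C)$ is an average of unitary conjugations,
\begin{equation}\label{eq:Phi}
\Phi(\rho)=\sum_{i=1}^k w_iU_i\rho U_i^*,
\end{equation}
with respect to a probability vector $w$. Such channels have a special place in
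quantum information theory, since Hastings' counterexample to the additivity of
the minimum output entropy \cite{hastings} is of this form. As in the work of
Hayden and Winter \cite{hw}, one draws the $U_i$ independently from the Haar
measure and feeds a Bell state into $\Phi\otimes\bar\Phi$. The output has an
unusually large eigenvalue, which lowers its entropy.

Collins, Fukuda and Nechita found the whole limiting spectrum of this output,
for a class of inputs containing the Bell state. Our purpose is to give a short
proof of their main result \cite[Theorem 1.1, made precise in Theorems 5.2 and
6.7]{cfn}. Here is an informal version; the exact statements are Theorems
\ref{thm:fixed} and \ref{thm:linear} below.

\begin{theorem}
Let $\psi_n\in\C^n\otimes\C^n$ be unit vectors whose overlap with the Bell state
tends to $m$, and let $Z_n=[\Phi\otimes\bar\Phi](\psi_n\psi_n^*)$. The following
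limits hold almost surely.

For fixed $k$ and $w$, the $k^2$ possibly non-zero eigenvalues of $Z_n$ tend to
the numbers $w_iw_j$, $i\neq j$, together with the eigenvalues of
$(1-|m|^2)\diag(w_i^2)+|m|^2ww^{\mathsf T}$.

Suppose instead that $k/n\to c\in(0,\infty)$, that the numbers $kw_i$ have a
compactly supported limit distribution $\nu$ in the sense of moments, and that
the largest Schmidt coefficient of $\psi_n$ tends to zero. Then the top
eigenvalue of $kZ_n$ tends to $|m|^2\int x^2\,d\nu$, and the eigenvalue
distribution of $k^2Z_n$ tends to a compound free Poisson law determined by $c$
and $\nu$.
\end{theorem}

The proof in \cite{cfn} computes moments of every order. It extends the
graphical Weingarten calculus of \cite{cn1} to several unitary matrices, and
extracts the leading terms of sums over pairs of permutations, in part with the
help of combinatorial results from \cite{cn3}. Separate expansions are needed
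for fixed $k$, for the largest eigenvalue, and for the compression of $Z_n$ to
the orthogonal complement of the Bell state.

We work instead with the vectors $v_{ij}=(U_i\otimes\bar U_j)\psi_n$. The only
unitary integral we evaluate is $\E\,UYU^*=\Tr(Y)I/n$, and fluctuations are
controlled by the standard concentration inequality on the unitary group. For
fixed $k$ this gives the result at once. For $k\sim cn$, the difficulty is that
$k^2$ vectors are built from only $k$ independent matrices. Two observations
deal with it.
\begin{enumerate}
\item Deleting the at most $4k$ vectors that involve $U_i$ or $U_j$ makes the
resolvent independent of $v_{ij}$. For $i\neq j$, each of the other deleted
vectors has mean square overlap $o(1/n)$ with $v_{ij}$ through this resolvent.
Their total effect is negligible, so the vectors behave as if they were
independent.
\item The bulk of the spectrum and the Hayden--Winter lower bound on the largest
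eigenvalue already account for all of $\Tr Z_n^2$, to leading order. The lower
bound must therefore be sharp.
\end{enumerate}

Several ingredients come from earlier work. The resolvent method for
\emph{independent} rank one summands is due to Marchenko and Pastur \cite{mp};
we adapt the form it takes in \cite{sb,yaskov}. The lower bound on the largest
eigenvalue is from \cite{hw,hastings}. The idea of matching it with a trace
moment is in \cite{cfn}, where the third moment is used. For fixed $k$ we claim
little novelty: reading complementary outputs as Gram matrices is standard (see
e.g.\ \cite[Section 4]{zzcw}), and Bell outputs for another ensemble are
computed entry by entry in \cite[Section IV]{llnw}. These papers, like
\cite{fn,cfn-sets}, keep the output dimension fixed. For $k\sim cn$ we know of
no earlier proof besides that of \cite{cfn}.

Section \ref{sec:model} sets up the model, and Section \ref{sec:concentration}
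contains the estimate on inner products. The two regimes are treated in Sections
\ref{sec:fixed} and \ref{sec:linear}. Section \ref{sec:remarks} compares
hypotheses and conclusions with those of \cite{cfn}.

\section{Random unitary channels}\label{sec:model}

\subsection{The model}
In \eqref{eq:Phi}, the matrices $U_1,\dots,U_k\in\U(n)$ are independent and Haar
distributed, and $w$ is deterministic. The channel $\bar\Phi$ is obtained by
replacing each $U_i$ with $\bar U_i$. Nothing is assumed about the joint law for
different values of $n$. We write $\|\cdot\|_p$ for the Schatten norms and
$\tr=n^{-2}\Tr$ for the normalized trace of operators on $\C^n\otimes\C^n$.
Inner products are linear in the second variable.

The input $\psi_n\in\C^n\otimes\C^n$ is a deterministic unit vector. Let $A_n$
be its image under the isometry $e_p\otimes e_q\mapsto e_pe_q^*$ onto
$(M_n(\C),\|\cdot\|_2)$. The Bell state $\phi_n=n^{-1/2}\sum_pe_p\otimes e_p$
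corresponds to $I/\sqrt n$. Put
\[
m_n=\langle\phi_n,\psi_n\rangle=\frac{\Tr A_n}{\sqrt n},
\qquad
\epsilon_n=\|A_n\|_\infty\in[n^{-1/2},1].
\]
A pair $\alpha=(i,j)\in\{1,\dots,k\}^2$ is called \emph{diagonal} if $i=j$. For
every pair, set $w_\alpha=w_iw_j$ and $v_\alpha=(U_i\otimes\bar U_j)\psi_n$.
This unit vector corresponds to the matrix $U_iA_nU_j^*$, and
\begin{equation}\label{eq:Z}
Z_n=[\Phi\otimes\bar\Phi](\psi_n\psi_n^*)=\sum_\alpha w_\alpha v_\alpha v_\alpha^* .
\end{equation}

\subsection{Complementary channel and Gram matrix}
The complementary channel is defined by
$\Phi^C(\rho)_{ij}=\sqrt{w_iw_j}\Tr(U_i\rho U_j^*)$. Hence the $k^2\times k^2$
matrix $Z_n^C=[\Phi^C\otimes\bar\Phi^C](\psi_n\psi_n^*)$ has entries
\begin{equation}\label{eq:gram}
(Z_n^C)_{\alpha\beta}=\sqrt{w_\alpha w_\beta}\,\langle v_\beta,v_\alpha\rangle .
\end{equation}
It is the transposed Gram matrix of the vectors $\sqrt{w_\alpha}\,v_\alpha$, so
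it has the same non-zero eigenvalues as $Z_n$.

\section{Concentration for several independent unitary matrices}
\label{sec:concentration}

For $U,U'\in\U(n)^k$, let $d_i=\|U_i-U_i'\|_2$ and $d=(\sum_id_i^2)^{1/2}$.
Lipschitz constants refer to the metric $d$. We use concentration of measure in
the following form.

\begin{theorem}[{\cite[Corollary 17]{mm}}]
For all $n,k$, every $L$-Lipschitz function $F:\U(n)^k\to\mathbb R$ and every
$r>0$,
\[
\P(|F-\E F|\geq r)\leq2\exp\bigl(-nr^2/(12L^2)\bigr).
\]
\end{theorem}

For complex $F$, apply this to the real and imaginary parts. Integration in $r$
and the Borel--Cantelli lemma give, respectively,
\begin{gather}
\Var F:=\E|F-\E F|^2\leq48L^2/n,\label{eq:var}\\
F_n-\E F_n\to0\ \text{ almost surely, if $F_n$ is $O(n^{1/4})$-Lipschitz.}
\label{eq:as}
\end{gather}
Since $v_{ij}$ corresponds to $U_iA_nU_j^*$, we have
\begin{equation}\label{eq:lip}
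\|v_{ij}(U)-v_{ij}(U')\|\leq\epsilon_n(d_i+d_j).
\end{equation}
Thus $\langle v_\beta,Bv_\alpha\rangle$ is $4\epsilon_n$-Lipschitz for all pairs
$\alpha,\beta$ and every fixed operator $B$ with $\|B\|_\infty\leq1$. It remains
to compute its mean.

\begin{lemma}\label{lem:key}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $\alpha=(i,j)$ with $i\neq j$. Let $B$ be an operator depending
only on $(U_l)_{l\neq i,j}$, with $\|B\|_\infty\leq1$. Then, for every pair
$\beta$,
\[
\E\bigl|\langle v_\beta,Bv_\alpha\rangle-\delta_{\alpha\beta}\tr B\bigr|^2
\leq C\epsilon_n^2/n .
\]
\item[(b)] For all pairs $\alpha,\beta$,
\[
\E\langle v_\beta,v_\alpha\rangle=
\begin{cases}
1&\text{if }\alpha=\beta,\\
|m_n|^2&\text{if $\alpha\neq\beta$ are both diagonal},\\
0&\text{otherwise},
\end{cases}
\qquad
\Var\langle v_\beta,v_\alpha\rangle\leq C\epsilon_n^2/n .
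\]
The variance equals $n^{-2}$ if the four coordinates of $\alpha,\beta$ are
distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha=(i,j)$ with $i\neq j$, let $\E_\alpha$ denote integration over $U_i$
and $U_j$ only. We claim that
\begin{equation}\label{eq:iso}
\E_\alpha\,v_\alpha v_\beta^*=\delta_{\alpha\beta}\,I/n^2 .
\end{equation}
For $\beta=\alpha$, apply $\E\,UYU^*=\Tr(Y)I/n$ in each tensor factor. Now let
$\beta=(i',j')\neq\alpha$ and $|\zeta|=1$. If $i'\neq i$, replace $U_i$ by
$\zeta U_i$; otherwise $j'\neq j$, and we replace $U_j$ by $\bar\zeta U_j$. This
preserves the Haar measure and multiplies $v_\alpha v_\beta^*$ by $\zeta$ or by
$\zeta^2$, so the mean vanishes.

By \eqref{eq:iso},
$\E_\alpha\langle v_\beta,Bv_\alpha\rangle=\delta_{\alpha\beta}\tr B$. Part (a)
follows from \eqref{eq:var} in the variables $U_i,U_j$, the other matrices being
held fixed.

In (b), the variance bound is \eqref{eq:var}. The means are given by
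$\|v_\alpha\|=1$ and \eqref{eq:iso}, except for two distinct diagonal pairs. In
that case $v_\alpha$ and $v_\beta$ are independent, and each has mean
$m_n\phi_n$, because $\E\,U_iA_nU_i^*=\Tr(A_n)I/n$. Finally, if the four
coordinates are distinct, then
$\E_\alpha|\langle v_\beta,v_\alpha\rangle|^2
=v_\beta^*(\E_\alpha v_\alpha v_\alpha^*)v_\beta=n^{-2}$.
\end{proof}

\section{Conjugate channels with bounded output dimension}\label{sec:fixed}

In this section $k$ and $w$ are fixed. One condition on the input is enough.

\medskip\noindent
\textbf{Assumption 1:} $m_n\to m$ for some $m\in\C$.

\begin{theorem}\label{thm:fixed}
Let $s_1,\dots,s_k$ be the eigenvalues of the matrix $K$ with entries
$K_{ii}=w_i^2$ and $K_{ij}=|m|^2w_iw_j$ for $i\neq j$. Under Assumption 1,
almost surely, $Z_n^C\to\diag(w_iw_j)_{i\neq j}\oplus K$. In particular, the
empirical eigenvalue distribution of $Z_n^C$ tends almost surely to
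\[
\frac1{k^2}\Bigl[\sum_{i\neq j}\delta_{w_iw_j}+\sum_{i=1}^k\delta_{s_i}\Bigr].
\]
\end{theorem}

The matrix $K$ is denoted by $H_\Sigma(1-|m|^2,|m|^2;w)$ in \cite{cfn}.

\begin{proof}
The finitely many entries \eqref{eq:gram} are $4$-Lipschitz, so
$Z_n^C-\E Z_n^C\to0$ almost surely by \eqref{eq:as}. By Lemma \ref{lem:key}(b),
$\E Z_n^C$ tends to the stated matrix, the block $K$ being indexed by the
diagonal pairs. The ordered eigenvalues of a Hermitian matrix are continuous in
its entries.
\end{proof}

\section{Conjugate channels with unbounded output dimension}\label{sec:linear}

Now let $k/n\to c\in(0,\infty)$. The weights depend on $n$, and we rescale them
as $a_i=kw_i$, so that $\sum_ia_i=k$. Throughout this section, Assumption 1 and
the following two conditions are in force.

\medskip\noindent
\textbf{Assumption 2:} $\epsilon_n\to0$.

\smallskip\noindent
\textbf{Assumption 3:} there is a compactly supported probability measure $\nu$
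such that
\[
\frac1k\sum_ia_i^p\to t_p:=\int x^p\,d\nu(x)\qquad\text{for all integers }p\geq1.
\]

It follows that $t_1=1$ and that $\frac1k\sum_i\delta_{a_i}\to\nu$ weakly on
$[0,\infty)$. From now on, $C$ denotes constants independent of $n$ and of all
indices, and $\lambda_1\geq\dots\geq\lambda_{n^2}$ are the eigenvalues of $Z_n$.

For $\alpha=(i,j)$ put $a_\alpha=a_ia_j$ and
$x_\alpha=\sqrt{a_\alpha}\,v_\alpha$. If $X$ is the matrix with columns
$x_\alpha$, then
\[
M:=k^2Z_n=\sum_\alpha x_\alpha x_\alpha^*=XX^*,\qquad\|X\|_2=k .
\]
By \eqref{eq:lip} and the bound
$\max_ia_i\leq(\sum_ia_i^2)^{1/2}\leq C\sqrt n$,
\begin{equation}\label{eq:lipX}
\|X(U)-X(U')\|_2^2\leq2\sum_{i,j}a_ia_j(d_i^2+d_j^2)
=4k\sum_ia_id_i^2\leq Cn^{3/2}d^2 .
\end{equation}

We begin with the second moment, whose limiting expectation also appears in
\cite[Theorem 6.1]{cfn}.

\begin{proposition}\label{prop:second}
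Almost surely, $\limsup_n\Tr[(kZ_n)^2]\leq t_2^2|m|^4+t_2^2+c^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:Z},
\[
\E\Tr[(kZ_n)^2]=\frac1{k^2}\sum_{\alpha,\beta}a_\alpha a_\beta
\Bigl(|\E\langle v_\beta,v_\alpha\rangle|^2+\Var\langle v_\beta,v_\alpha\rangle\Bigr).
\]
We use Lemma \ref{lem:key}(b). The squared means contribute at most
$(1+|m_n|^4)(\frac1k\sum_ia_i^2)^2$, which tends to $(1+|m|^4)t_2^2$. The terms
with four distinct coordinates have total weight $\sum a_\alpha a_\beta\leq k^4$,
so their variances contribute at most $k^2/n^2\to c^2$. The other terms have
total weight at most $6k^2\sum_ia_i^2\leq Ck^3$, so their variances contribute
at most $C\epsilon_n^2\to0$. This proves the bound in expectation.

Now $\Tr[(kZ_n)^2]=F^4$ with $F=k^{-1/2}\|X\|_4$. By \eqref{eq:lipX} and
$\|\cdot\|_4\leq\|\cdot\|_2$, the function $F$ is $O(n^{1/4})$-Lipschitz. So
\eqref{eq:as} gives $F=\E F+o(1)\leq(\E F^4)^{1/4}+o(1)$ almost surely.
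\end{proof}

Next comes the Hayden--Winter bound, as stated in \cite[Proposition 6.3]{cfn}.

\begin{proposition}\label{prop:hw}
For every choice of the $U_i$, one has
$k\lambda_1\geq|m_n|^2\,\frac1k\sum_ia_i^2$.
\end{proposition}

\begin{proof}
The unitary $U_i\otimes\bar U_i$ fixes $\phi_n$, so
$\langle\phi_n,v_{ii}\rangle=m_n$. Keeping only the diagonal pairs in
\eqref{eq:Z}, we get
$\lambda_1\geq\langle\phi_n,Z_n\phi_n\rangle\geq|m_n|^2\sum_iw_i^2$.
\end{proof}

We turn to the bulk of the spectrum, and first recall its limit law
\cite[Lecture 12]{ns}.

\begin{definition}
Let $\nu^{\times2}$ be the law of the product of two independent variables of
law $\nu$; its moments are $t_p^2$. The compound free Poisson distribution
$\pi=\pi_{c^2,\nu^{\times2}}$, of rate $c^2$ and jump distribution
$\nu^{\times2}$, is the compactly supported probability measure with free
cumulants $\kappa_p=c^2t_p^2$.
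\end{definition}

In \cite{cfn}, $\nu^{\times2}$ is described in words as the law of a square, but
the moments stated and used there are $t_p^2$, as here.

We need two standard consequences of the definition. First,
\begin{equation}\label{eq:m2}
\int x^2\,d\pi(x)=\kappa_2+\kappa_1^2=c^2(t_2^2+c^2).
\end{equation}
Second, the Cauchy transform $G(z)=\int(z-x)^{-1}d\pi(x)$ and the $R$-transform
\[
\mathcal R(u)=\sum_{p\geq1}\kappa_pu^{p-1}=c^2\int\frac{x}{1-xu}\,d\nu^{\times2}(x)
\]
satisfy $\mathcal R(G(z))+1/G(z)=z$ for large $|z|$ \cite[Lecture 12]{ns}. Put
$f(u)=u/(1+u)$. Evaluating at $-z$, we see that for all large real $z$ the
positive number $g_\pi=-G(-z)=\int(x+z)^{-1}d\pi(x)$ solves
\begin{equation}\label{eq:mp}
zg_\pi+c^2\iint f(xy\,g_\pi)\,d\nu(x)\,d\nu(y)=1 .
\end{equation}
On $[0,\infty)$, the function $f$ is increasing and $1$-Lipschitz, with values
in $[0,1]$.

\begin{theorem}\label{thm:bulk}
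Almost surely, the empirical eigenvalue distribution $\mu_n$ of $M=k^2Z_n$ tends
weakly to $\pi$.
\end{theorem}

\begin{proof}
Fix a real $z\geq1$ large enough for \eqref{eq:mp}, and put
\[
R=(M+z)^{-1},\qquad g=\tr R,\qquad
h_n(u)=zu+\frac1{n^2}\sum_\alpha f(a_\alpha u)\quad(u\geq0).
\]
Taking the normalized trace of $(M+z)R=I$ gives
\begin{equation}\label{eq:trace}
zg+\frac1{n^2}\sum_\alpha x_\alpha^*Rx_\alpha=1 .
\end{equation}
Each summand lies in $[0,1]$, since $x_\alpha x_\alpha^*\leq R^{-1}$. We shall
replace it by $f(a_\alpha g)$.

\smallskip\noindent
\textbf{Step 1: removing two unitary matrices.}
Fix $\alpha=(i,j)$ with $i\neq j$ and write $x=x_\alpha$. Let $\mathcal N$ be
the set of pairs $\beta\neq\alpha$ having $i$ or $j$ as a coordinate. Decompose
\[
M=M_0+xx^*+D,\qquad D=\sum_{\beta\in\mathcal N}x_\beta x_\beta^* .
\]
Then $M_0\geq0$, and $R_0=(M_0+z)^{-1}$ is a contraction involving neither $U_i$
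nor $U_j$. Let $p=x^*Rx$ and $q=x^*R_0x\geq0$. The resolvent identity
$R_0-R=R(xx^*+D)R_0$ gives
\[
q-p=pq+x^*RDR_0x,\qquad\text{that is,}\qquad f(q)-p=\frac{x^*RDR_0x}{1+q}.
\]
Since $0\leq D\leq R^{-1}$, we have $x^*RDRx\leq p\leq1$. By the Cauchy--Schwarz
inequality,
\[
|p-f(q)|^2\leq(x^*RDRx)(x^*R_0DR_0x)
\leq a_\alpha\sum_{\beta\in\mathcal N}a_\beta|\langle v_\beta,R_0v_\alpha\rangle|^2 .
\]
As $\sum_{\beta\in\mathcal N}a_\beta\leq2k(a_i+a_j)$, Lemma \ref{lem:key}(a)
yields
\[
\E|p-f(q)|^2\leq C\epsilon_n^2\,a_\alpha(a_i+a_j).
\]
Next, $R_0-R$ has rank at most $4k$ and norm at most $2$, so
$|\tr R_0-g|\leq8k/n^2\leq C\epsilon_n$. Lemma \ref{lem:key}(a) with
$\beta=\alpha$ therefore gives $\E|q-a_\alpha g|\leq C\epsilon_na_\alpha$. Since
$f$ is $1$-Lipschitz, the two estimates combine into
\begin{equation}\label{eq:term}
\E\,|x_\alpha^*Rx_\alpha-f(a_\alpha g)|\leq C\epsilon_n(a_ia_j+a_i+a_j).
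\end{equation}

\smallskip\noindent
\textbf{Step 2: convergence in mean.}
Sum \eqref{eq:term} over $i\neq j$, using $\sum_{i,j}(a_ia_j+a_i+a_j)=3k^2$, and
bound the error by $1$ for each of the $k$ diagonal pairs. By \eqref{eq:trace},
\[
\E|h_n(g)-1|\leq n^{-2}(C\epsilon_nk^2+k)\to0 .
\]
Also $h_n(g_\pi)\to1$, by \eqref{eq:mp} and the weak convergence of
$\frac1k\sum_i\delta_{a_i}$. As $h_n'\geq z\geq1$, we conclude that
\[
\E|g-g_\pi|\leq\E|h_n(g)-h_n(g_\pi)|\to0 .
\]

\smallskip\noindent
\textbf{Step 3: almost sure convergence.}
Let primes denote values at another tuple $U'$. By the resolvent identity,
\[
|g-g'|\leq n^{-2}\|XX^*-X'X'^*\|_1\leq2kn^{-2}\|X-X'\|_2 .
\]
By \eqref{eq:lipX}, $g$ is $O(n^{-1/4})$-Lipschitz. So \eqref{eq:as} and Step 2
show that, almost surely, $g=\int(x+z)^{-1}d\mu_n(x)\to g_\pi$ for all large
rational $z$. The measures $\mu_n$ live on $[0,\infty)$ and have bounded means
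$k^2/n^2$, so they are tight. Every subsequential limit has the same Stieltjes
transform as $\pi$, by analytic continuation, and hence equals $\pi$.
\end{proof}

The three results above combine into the main theorem of this section.

\begin{theorem}\label{thm:linear}
Let $k/n\to c\in(0,\infty)$. Under Assumptions 1--3, almost surely:
\begin{enumerate}
\item $cn\lambda_1\to t_2|m|^2$;
\item $\tilde\mu_n:=\frac1{n^2-1}\sum_{r=2}^{n^2}\delta_{(cn)^2\lambda_r}$ tends
weakly to $\pi_{c^2,\nu^{\times2}}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:entropy}
Under the same assumptions, the entropy $H(Z_n)=-\Tr(Z_n\log Z_n)$ satisfies,
almost surely,
\[
H(Z_n)=2\log k-\frac1{c^2}\int x\log x\,d\pi(x)+o(1).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We work on the event of probability one where Proposition \ref{prop:second} and
Theorem \ref{thm:bulk} hold. Dropping one eigenvalue and dilating by
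$(cn/k)^2\to1$ does not change the weak limit of $\mu_n$. This proves (2).

The second moment is lower semicontinuous under weak convergence. Hence (2) and
\eqref{eq:m2} give
\[
\liminf_n\sum_{r\geq2}(cn\lambda_r)^2
=\liminf_n\frac{n^2-1}{(cn)^2}\int x^2\,d\tilde\mu_n(x)\geq t_2^2+c^2 .
\]
Subtracting this from the bound in Proposition \ref{prop:second} leaves
$\limsup_n(cn\lambda_1)^2\leq t_2^2|m|^4$. On the other hand,
$\liminf_ncn\lambda_1\geq t_2|m|^2$ by Proposition \ref{prop:hw}. This proves
(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
We have $H(Z_n)=2\log k-(n/k)^2\int x\log x\,d\mu_n(x)$. By Proposition
\ref{prop:second}, the second moments of the $\mu_n$ are almost surely bounded.
So $x\log x$ is uniformly integrable with respect to them, and Theorem
\ref{thm:bulk} gives the limit of the integral.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

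Theorems \ref{thm:fixed} and \ref{thm:linear} contain Theorems 5.2 and 6.7 of
\cite{cfn}. That paper makes the same assumption on the weights, and requires
$m_n=m+O(n^{-2})$ and $\epsilon_n=O(n^{-1/2})$ in both regimes. Here no rate is
needed for $m_n$. The condition on $\epsilon_n$ disappears for fixed $k$ and
becomes $\epsilon_n\to0$ for $k\sim cn$. In the latter regime, \cite{cfn}
obtains the largest eigenvalue in probability and the bulk through expected
moments, whereas both limits above are almost sure. The higher moment formulas
which serve as intermediate steps there \cite[Theorems 6.1 and 6.6]{cfn} are
neither used nor reproved.

Assumption 2 cannot simply be dropped from Theorem \ref{thm:linear}. For uniform
weights and $\psi_n=e_1\otimes e_1$, one has $Z_n=\rho\otimes\bar\rho$ with
$\rho=\Phi(e_1e_1^*)$. By \cite{mp}, the eigenvalue distribution of $k\rho$
tends to the free Poisson law of rate $c$. The limit law for $k^2Z_n$ then has
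second moment $(c+c^2)^2$, while that of $\pi$ is $c^2+c^4$.

\end{document}
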